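\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\st{{\rm st}}
\def\bs{\backslash}
\def\Acal{{\mathcal A}}
\def\Ecal{{\mathcal E}}
\def\Hcal{{\mathcal H}}
\def\Ocal{{\mathcal O}}
\newcommand\proj{\operatorname{Proj}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Res{\operatorname{Res}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The image of the period map for cubic threefolds]{The image of the period map for cubic threefolds: a short proof}
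\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space of stable cubic threefolds is known to be the complement of an irreducible locally symmetric hypersurface in a ball quotient of dimension $10$, and the invariants of quinary cubic forms are the automorphic forms with poles along that hypersurface. We give a short proof. The analysis of degenerations to the chordal cubic is reduced to the nonvanishing of one explicit integral.
\end{abstract}

\maketitle

\section*{Introduction}
A nonsingular cubic threefold $F=0$ gives rise to the cubic fourfold $F=w^3$. The Hodge structure of this fourfold has a symmetry of order three and so defines a point of an arithmetic quotient of the complex $10$-ball. Allcock-Carlson-Toledo \cite{act} and Looijenga-Swierstra \cite{ls} showed that this identifies the moduli space of stable cubic threefolds with the complement of an irreducible locally symmetric hypersurface. We prove this anew in the form of \cite[Theorem 3.1]{ls}, which includes the description of the invariants as meromorphic automorphic forms. It is Theorem \ref{thm:main} below.

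The hard part of both proofs concerns the chordal cubic, the secant variety of a rational normal quartic. In \cite{act} its orbit is blown up, and the discriminant, the monodromy and the limit Hodge structure are analyzed along the exceptional divisor. The proof in \cite{ls} rests on the theory of boundary extensions of \cite{ls:open}. It constructs a rank ten Eisenstein lattice of vanishing cycles and computes the cohomology of the chordal fourfold with a Lefschetz pencil. Yu and Zheng \cite{yz} recover the ball quotient model from a harder theorem, the determination by Laza \cite{laza} and Looijenga \cite{looijenga} of the period image of all cubic fourfolds.

We replace this by two observations. First, the chordal cubic is the determinant on traceless symmetric $3\times 3$ matrices, and the sphere of real matrices yields a cycle with nonzero period. This shows that whatever the period map omits lies in one orbit of hyperplanes. Second, there is no need to compute that orbit. The arithmetic group has two evident orbits of reflection hyperplanes, and nonsingular cubics avoid both. The discriminant accounts for only one of them, so the other is the omitted one. We work on affine cones throughout, so that the assertion about invariants comes for free. No blowup, limit mixed Hodge structure or local Torelli theorem for singular cubics is needed.

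Like \cite{act} and \cite{ls}, we take for granted Voisin's Torelli theorem, the classification of closed orbits by Allcock and Yokoyama, and the Baily-Borel theorem. The closest earlier work is that of Looijenga and Swierstra, and several ideas are theirs. They play a bounded period against an unbounded period vector \cite[Lemma 1.2]{ls:open}, extend automorphic forms across the nonstable locus, and use the links of simple elliptic singularities. They also pointed out \cite[Remark 2.3]{ls} that a direct proof of our Proposition \ref{prop:chordal} would make their Lefschetz pencil unnecessary. The real form of the chordal cubic that we use is Cartan's isoparametric cubic \cite{cartan}. Two related studies by other methods, neither used here, are Brogan's on the vanishing cycles of Hankel determinants \cite{brogan} and Park's on the domain of definition of period maps of hypersurfaces \cite{park}.

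\section{Cyclic cubic fourfolds}

\subsection*{Residues and the Torelli theorem}
Let $U=\CC^5$, with coordinates $x_0,\dots,x_4$, and put $S=\sym^3U^*$. The singular cubics form an irreducible hypersurface $\Delta\subset S$. Its smooth points are the \emph{nodal} cubics, those whose only singularity is one ordinary double point. For $B\subset S$ we write $B^\circ=B-\Delta$. Given $F\in S$, let $Y_F\subset\PP^5=\PP(U\oplus\CC)$ be defined by $F(x)=w^3$. On its complement we have the $5$-form
\[
\omega_F=\Omega/(F-w^3)^2,
\]
where $\Omega$ is the contraction of $dx\wedge dw=dx_0\wedge\dots\wedge dx_4\wedge dw$ with the Euler field.

Let $F\in S^\circ$, and let $\eta$ be the hyperplane class. The lattice $H^4(Y_F,\ZZ)$, which we identify with $H_4(Y_F,\ZZ)$, is unimodular of signature $(21,2)$. The orthogonal complement $\Lambda_F$ of $\eta^2$ has signature $(20,2)$ and discriminant $3$. An isometry $\rho$ of $\Lambda_F$ extends to one of $H^4(Y_F,\ZZ)$ fixing $\eta^2$ if and only if it acts trivially on the discriminant group $\ZZ/3$. So one of $\pm\rho$ always extends, and $\rho$ does if it has order three.

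Put $\zeta=e^{2\pi i/3}$ and $\Ecal=\ZZ[\zeta]$, and let $T$ be the pull-back by $w\mapsto\zeta w$. As the quotient of $Y_F$ by this automorphism is $\PP^4$, we have $1+T+T^2=0$ on $\Lambda_F$. Let $H_F\subset\CC\otimes\Lambda_F$ be the $\zeta$-eigenspace, with the Hermitian form $h(z,z')=3\,z\cdot\bar z'$. Projection embeds $\Lambda_F$ in $H_F$ as an $\Ecal$-module with $H_F=\CC\otimes_\Ecal\Lambda_F$. In terms of the intersection form of $\Lambda_F$ we then have
\begin{equation}\label{eq:h}
h(u,u')=\sqrt{-3}\,\bigl(u\cdot Tu'-\zeta\,u\cdot u'\bigr),\qquad h(u,u)=\tfrac32\,u\cdot u .
\end{equation}
A \emph{root} is an $r\in\Lambda_F$ with $r\cdot r=2$. By \eqref{eq:h}, the order three reflection $z\mapsto z+\frac{\zeta-1}{3}h(z,r)r$ preserves $\Lambda_F$.

By Griffiths' description of the Hodge filtration \cite{griffiths}, $\alpha_F=\Res\omega_F$ spans $H^{3,1}(Y_F)$ and lies in $H_F$, and $Q\mapsto\Res Q\Omega/(F-w^3)^3$ induces an isomorphism
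\begin{equation}\label{eq:jac}
S/\mathfrak{gl}(U)F\cong H_F/\CC\alpha_F .
\end{equation}
The form $h$ has signature $(10,1)$, and $h(\alpha_F,\alpha_F)<0$.

Voisin's theorem \cite{voisin} states that a Hodge isometry between the middle cohomology lattices of two smooth cubic fourfolds which preserves $\eta^2$ is induced by a unique projective isomorphism (for this formulation see also \cite[Theorem 1]{charles} and \cite[\S 1.2]{zheng}).

\begin{lemma}\label{lemma:torelli}
Let $F,F'\in S^\circ$.
\begin{enumerate}
\item[(i)] An isometry $H^4(Y_{F'},\ZZ)\to H^4(Y_F,\ZZ)$ which respects $\eta^2$ and $T$ and takes $\alpha_{F'}$ to $\alpha_F$ is induced by $(x,w)\mapsto(gx,w)$ for some $g\in\SL(U)$ with $F'\circ g=F$.
\item[(ii)] No root is perpendicular to $\alpha_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By its uniqueness, the projective isomorphism commutes with $w\mapsto\zeta w$. It therefore preserves the hyperplane $w=0$ and the point $x=0$, and can be written as $(x,w)\mapsto(gx,w)$. Then $F'\circ g=F$, and $\alpha_{F'}$ pulls back to $\det(g)\alpha_F$. Hence $\det g=1$.

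(ii) The reflection in such a root fixes $\alpha_F$, so by (i) it is induced by a $g\in\SL(U)$ fixing $F$. Now $g$ has determinant $1$ on $S$ and on $\mathfrak{gl}(U)$, and $\mathfrak{gl}(U)\to\mathfrak{gl}(U)F$ is an isomorphism by a dimension count in \eqref{eq:jac}. So $g$ has determinant $1$ on $H_F$, whereas the reflection has determinant $\zeta$.
\end{proof}

Part (ii) is also a special case of a result in \cite[\S 4]{voisin}.

\subsection*{Vanishing lattices}
Given $F_0\in S$, we always denote by $B$ a sufficiently small ball about $F_0$. Note that $B^\circ$ is connected. If $p$ is an isolated singular point of $Y_{F_0}$ and $F\in B^\circ$, then the image of the Milnor lattice of $p$ is an $\Ecal$-submodule $V_p\subset\Lambda_F$. We refer to \cite{agv} for the basic facts on Milnor lattices. In dimension four, that of a simple singularity is the positive definite root lattice of the same name.

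If $F_0$ is nodal, then $p$ is of type $A_2$. So $V_p=\Ecal r$ for a root $r$, and the monodromy around $\Delta$ multiplies $r$ by a primitive cube root of unity. We call such roots, and their parallel transports over $S^\circ$, \emph{nodal roots}. Since the nodal cubics form a connected manifold, the nodal roots make up a single monodromy orbit up to units.

\begin{lemma}\label{lemma:vanishing}
For any isolated singular point $p$ of $Y_{F_0}$, the lattice $V_p$ is generated by nodal roots. A vector of $H_F$ fixed by the monodromy over $B^\circ$ is perpendicular to $V_p$.
\end{lemma}
\begin{proof}
We may assume that $p$ lies in the chart $x_0=1$. For a general $F_1$ close to $F_0$, every singular member of the pencil $F_1-tx_0^3$, $t\in\CC$, is nodal. So the critical points of $F_1-w^3$ into which $p$ splits are of type $A_2$ and have distinct critical values. The Milnor lattice of $p$ is the sum of their Milnor lattices, transported along suitable paths in a small $t$-disk. Each summand gives a lattice $\Ecal r$ on which a monodromy transformation over $B^\circ$ acts as a scalar $\ne1$. A fixed vector is therefore perpendicular to each of these $r$.
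\end{proof}

\subsection*{Cycles that survive a degeneration}
A $5$-cycle $\g$ on $\PP^5-Y_{F_0}$ misses $Y_F$ for all $F\in B$. For $F\in B^\circ$, the tube map $H_4(Y_F)\to H_5(\PP^5-Y_F)$ is onto with kernel $\ZZ\eta^2$. So $\g$ is rationally homologous to the tube over a unique $v_\g\in\frac13\Lambda_F$. This vector is a single-valued flat section over $B^\circ$, and
\begin{equation}\label{eq:period}
h(\alpha_F,v_\g)=\frac{3}{2\pi i}\int_\g\omega_F\quad\text{extends holomorphically to $B$.}
\end{equation}
We shall find a $\g$ with $v_\g\neq0$ for every nonzero $F_0$ whose $\SL(U)$-orbit is closed.

These orbits were classified by Allcock \cite[\S1]{allcock} and Yokoyama \cite{yokoyama}. A cubic threefold is stable if and only if all its singularities are of type $A_1,\dots,A_4$. A nonzero, nonstable cubic form with closed orbit is in suitable coordinates either $x_0x_1x_2+x_3^3+x_4^3$ or
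\[
F_{a,b}=x_0x_3^2+x_1^2x_4-x_0x_2x_4+ax_2^3+bx_1x_2x_3,\qquad (a,b)\ne(0,0).
\]
We call it \emph{chordal} if it is an $F_{a,b}$ with $4a=b^2$, and \emph{of elliptic type} in all other cases. The substitution $(t^{-2}x_0,x_1,t^2x_2,tx_3,x_4)$ turns $F_{a,b}$ into $F_{t^6a,t^3b}$, so the chordal cubics form one $\GL(U)$-orbit.

\begin{proposition}\label{prop:stable}
If $F_0$ is stable, then there is a $\g$ with $h(v_\g,v_\g)<0$.
\end{proposition}
\begin{proof}
The singularities of $Y_{F_0}$ are of type $A_2$, $D_4$, $E_6$ or $E_8$, so the sum of the $V_p$ is positive definite. Choose $v\in\Lambda_F$ perpendicular to it with $v\cdot v<0$. As a cohomology class $v$ vanishes on the Milnor fibers, so it is represented by a $4$-cycle outside the Milnor balls. There the family is differentiably trivial near $F_0$. Transport the cycle to $Y_{F_0}$ and let $\g$ be the tube over it.
\end{proof}

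\begin{proposition}\label{prop:elliptic}
If $F_0$ is of elliptic type, then there are an isolated singular point $p$ of $Y_{F_0}$ and a $\g$ such that $v_\g$ is a nonzero isotropic vector of $V_p$.
\end{proposition}
\begin{proof}
Let $p$ be the origin of the chart $x_0=1$. With $y=x_1^2-x_2$ we have on this chart
\[
F_{a,b}=y\,\bigl(x_4+\phi(x_1,y,x_3)\bigr)+\bigl(x_3+\tfrac b2x_1^3\bigr)^2+\bigl(a-\tfrac{b^2}4\bigr)x_1^6
\]
for some polynomial $\phi$. So a polynomial change of coordinates turns $F_0-w^3$ into $f=\sum_{j=1}^5z_j^{n_j}$ with $(n_j)=(2,2,2,6,3)$. For $x_0x_1x_2+x_3^3+x_4^3$ the same holds with $(n_j)=(2,2,3,3,3)$. In both cases $\omega_{F_0}$ becomes a nonzero constant times $dz/f^2$. As $\sum 1/n_j=2$, this form is invariant under the $\CC^\times$-action generated by $E=\sum_j(6/n_j)z_j\,\partial/\partial z_j$.

Let $C$ be the simplex $\{f=1\}\cap\RR_{\ge0}^5$, and let $\rho_j$ multiply $z_j$ by $e^{2\pi i/n_j}$. Then $\prod_j(1-\rho_j)C$ is a cycle (Pham's cycle \cite{pham}), because $\rho_j$ fixes the face $z_j=0$. Under the unit circle of $\CC^\times$ it sweeps out a $5$-cycle $\g$, and
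\[
\int_\g\frac{dz}{f^2}=2\pi i\prod_j\bigl(1-e^{2\pi i/n_j}\bigr)\int_C\iota_E\,dz\neq0,
\]
since $\iota_E\,dz$ is a volume form on $C$. Hence $v_\g\ne0$ by \eqref{eq:period}.

The action of $\RR_{>0}$ lets us move $\g$ into a Milnor sphere $\Sigma$ about $p$. Since $H_5(\Sigma)=0$, it is homologous in $\Sigma-Y_F$ to the tube over a cycle on $\Sigma\cap Y_F$. This cycle lies on the boundary of the Milnor fiber. So its class $v_\g$ belongs to $V_p$ and has self-intersection zero.
\end{proof}

The remaining case is a computation, which we postpone to Section \ref{sect:chordal}.

\begin{proposition}\label{prop:chordal}
If $F_0$ is chordal, then there is a $\g$ with $\int_\g\omega_{F_0}\ne0$. In particular $v_\g\neq0$.
\end{proposition}

\section{The Eisenstein lattice of a cubic threefold}

\subsection*{A splitting lemma}
An \emph{Eisenstein lattice} is an integral lattice with an isometry $T$ such that $1+T+T^2=0$. It is even, and \eqref{eq:h} makes it a Hermitian $\Ecal$-module. Its \emph{discriminant} is the absolute value of that of the integral lattice. As in \cite{ls}, let $\Lambda_k$ have the $\Ecal$-basis $r_1,\dots,r_k$ with
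\[
h(r_j,r_j)=3,\qquad h(r_j,r_{j+1})=\sqrt{-3},\qquad h(r_j,r_l)=0\quad(l>j+1),
\]
and let $U_\Ecal$ be the unimodular lattice spanned by two isotropic vectors with Hermitian product $\sqrt{-3}$.

The Gram determinants $d_k$ of $\Lambda_k$ satisfy $d_k=3d_{k-1}-3d_{k-2}$. So $d_1,\dots,d_5$ are $3,6,9,9,0$, and $d_{10}=-3^5$. The discriminant of $\Lambda_k$ is $3^{-k}d_k^2$. Thus $\Lambda_4$ and $\Lambda_{10}$ are unimodular, and $\Lambda_4$, being positive definite, has underlying lattice $E_8$. It is the only Eisenstein lattice that does, because the elements of $W(E_8)$ with characteristic polynomial $(t^2+t+1)^4$ form one conjugacy class \cite{carter}. Clearly $\Lambda_1$ is the only positive definite Eisenstein lattice of $\Ecal$-rank one and discriminant $3$.

\begin{lemma}\label{lemma:split}
An Eisenstein lattice $N$ of discriminant $1$ or $3$ which contains an isotropic vector $e\ne0$ has $U_\Ecal$ as an orthogonal summand.
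\end{lemma}
\begin{proof}
We may assume that $\Ecal e$ is primitive. It is totally isotropic, so the square of the order of the cokernel of $N\to\operatorname{Hom}_\ZZ(\Ecal e,\ZZ)$ divides the discriminant. This map is therefore onto, and there is an $e'\in N$ with $e'\cdot e=0$ and $e'\cdot Te=1$. Then $h(e',e)=\sqrt{-3}$. Adding $\pm\zeta e$ to $e'$ changes $h(e',e')\in3\ZZ$ by $\pm3$, so we can make $e'$ isotropic. Now $e$ and $e'$ span a copy of $U_\Ecal$, which splits off because it is unimodular.
\end{proof}

For example, $r_1,\dots,r_4,r_7,\dots,r_{10}$ span a copy of $\Lambda_4\perp\Lambda_4$ in $\Lambda_{10}$. Its orthogonal complement contains the nonzero radical of the span of $r_1,\dots,r_5$. This gives the known isomorphism $\Lambda_{10}\cong\Lambda_4\perp\Lambda_4\perp U_\Ecal$.

\subsection*{Two kinds of roots}

\begin{proposition}\label{prop:lattice}
For $F\in S^\circ$ we have $\Lambda_F\cong\Lambda_{10}\perp\Lambda_1$. If $r$ is a nodal root, then $\Ecal r$ is not an orthogonal summand of $\Lambda_F$.
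\end{proposition}
\begin{proof}
Take $F$ close to
\[
F_0=x_0x_3^2+x_1^2x_4-x_0x_2x_4+x_2^2(x_1+x_3).
\]
On the chart $x_0=1$, with $y=x_1^2-x_2$, this has the form $y(x_4+\phi(x_1,y,x_3))+x_3^2+x_1^4x_3+x_1^5$. So the origin is an $A_4$-singularity, and the symmetry $x_j\mapsto x_{4-j}$ gives a second one. Hence $Y_{F_0}$ has two $E_8$-singularities, and $\Lambda_F$ contains $\Lambda_4\perp\Lambda_4$. The orthogonal complement has signature $(4,2)$ and discriminant $3$. It contains a nonzero isotropic vector, as does every indefinite lattice of rank $\ge5$ by Meyer's theorem. By Lemma \ref{lemma:split} it is $U_\Ecal\perp\Lambda_1$. This proves the first assertion.

By Lemma \ref{lemma:vanishing}, either copy of $E_8$ contains a nodal root $r$. If $\Ecal r$ split off from $\Lambda_F$, it would split off from the unimodular lattice $E_8$. But it has discriminant $3$. The second assertion follows, as all nodal roots are equivalent.
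\end{proof}

Fix a copy $(L,v_o,T)$ of $(H^4(Y_F,\ZZ),\eta^2,T)$, and let $\Lambda\subset H$ correspond to $\Lambda_F\subset H_F$. The isomorphism $\Lambda\cong\Lambda_{10}\perp\Lambda_1$ determines this triple, because the two ways of gluing $\Lambda$ to $\ZZ v_o$ differ by a sign. Let $\G$ be its automorphism group. A \emph{marking} of $F\in S^\circ$ is an isomorphism of its triple onto $(L,v_o,T)$. We denote by $\Hcal$ the set of hyperplanes of $H$ spanned by an Eisenstein sublattice of $\Lambda$ isomorphic to $\Lambda_{10}$.

\begin{corollary}\label{cor:orbit}
The set $\Hcal$ is the $\G$-orbit of $s^\perp$ for a root $s$. It does not contain $r^\perp$ for any nodal root $r$.
\end{corollary}
\begin{proof}
A copy of $\Lambda_{10}$ in $\Lambda$ is an orthogonal summand. By its signature and discriminant, the complement is a copy $\Ecal s$ of $\Lambda_1$. So the unitary group of $\Lambda$, which is $\pm\G$, is transitive on $\Hcal$. By Proposition \ref{prop:lattice}, $\Hcal$ is nonempty and no root in $\Ecal s$ is nodal.
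\end{proof}

\section{The main theorem}

\subsection*{The period map between affine cones}
Let $H_+=\{z\in H: h(z,z)<0\}$, so that $\PP(H_+)$ is the complex $10$-ball, and put $X=\G\bs H_+$. For a nonzero $v\in\frac13\Lambda$, let $D_v\subset X$ be the image of $v^\perp\cap H_+$. It is empty unless $h(v,v)>0$. The form $u\mapsto h(u,u)+2|h(z,u)|^2/|h(z,z)|$ is positive definite and depends continuously on $z\in H_+$. This has the following consequence.
\begin{itemize}
\item[($*$)] If $z_n$ converges in $H_+$, $v_n\in\G v$ and $h(z_n,v_n)$ is bounded, then the $v_n$ take only finitely many values.
\end{itemize}
In particular the $\G$-translates of $v^\perp$ are locally finite on $H_+$. So $D_v$ is closed in $X$ and is locally the zero set of one holomorphic function, namely an invariant product of linear forms.

Let $\Acal(k)$ be the restriction of $\Ocal_{\PP(H)}(-k)$ to the ball. Its sections are the holomorphic functions on $H_+$ that are homogeneous of degree $-k$. By Baily-Borel \cite{bb}, the algebra $A=\bigoplus_{k\ge0}H^0(\PP(H_+),\Acal(k))^\G$ is finitely generated, and evaluation identifies $X$ with a Zariski open subset of $\spec A$. Thus $X$ is an irreducible normal variety of dimension $11$.

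Put $R=\CC[S]^{\SL(U)}$. The affine variety $M=\spec R$ also has dimension $11$, and its points are the closed $\SL(U)$-orbits. It contains as dense open subsets the orbit spaces $M^\circ\subset M^\st$ of $S^\circ$ and of the stable locus $S^\st$.

A marking carries $\alpha_F$ into $H_+$. This defines an $\SL(U)$-invariant holomorphic map $P:S^\circ\to X$, which is injective on $M^\circ$ by Lemma \ref{lemma:torelli}(i). The substitution $(x,w)\mapsto(tx,w)$ shows that
\begin{equation}\label{eq:scale}
P(t^3F)=t^{-5}P(F),\qquad t\in\CC^\times .
\end{equation}

\begin{lemma}\label{lemma:extend}
The map $P$ extends to a morphism $P:M\to\spec A$ with $P(M^\st)\subset X$.
\end{lemma}
\begin{proof}
Let $F_0$ be stable, and take $\g$ as in Proposition \ref{prop:stable}. The monodromy group over $B^\circ$ fixes the negative vector $v_\g$, so it is finite. Let $\tilde B\to B$ be the normal finite cover that it defines. On the part of $\tilde B$ over $B^\circ$ we can mark the family, so that $\alpha$ becomes a map to $H_+$.

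The function $c=h(\alpha,v_\g)$ is holomorphic on $B$ by \eqref{eq:period}. It has no zero on $B^\circ$, as two negative vectors are never perpendicular. The map $\alpha/c$ takes values in the bounded Euclidean ball $\{z\in H_+:h(z,v_\g)=1\}$. By Riemann's extension theorem and the maximum principle it extends to $\tilde B$, with values in the same open ball. So $\alpha$ extends holomorphically to a map $\tilde B\to H_+\cup\{0\}$ which vanishes exactly where $c$ does.

It follows that the points of $S^\st$ at which $\alpha$ vanishes form a closed subset which is locally defined by one equation and lies in $\Delta$. This set is therefore either empty or all of $\Delta\cap S^\st$. But there are nodal cubics arbitrarily close to a chordal one, and near the latter one period is bounded away from zero by \eqref{eq:period} and Proposition \ref{prop:chordal}. So the set is empty, and $P$ extends to a holomorphic map $S^\st\to X$.

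The complement of $S^\st$ is a proper closed subvariety of $\Delta$, so it has codimension $\ge2$ in $S$. For homogeneous $f\in A$, the function $f\circ P$ therefore extends holomorphically to $S$. It is invariant, and homogeneous by \eqref{eq:scale}, so it lies in $R$. The homomorphism $A\to R$ so obtained defines the morphism.
\end{proof}

From now on $r\in\Lambda$ is a nodal root, $s$ is as in Corollary \ref{cor:orbit}, and $v\in\frac13\Lambda$ is the vector $v_\g$ of Proposition \ref{prop:chordal}, read in some marking. We choose that $\g$ for one chordal cubic and transport it to the others by $\GL(U)$, so that they all give the same orbit $\G v$.

\begin{lemma}\label{lemma:domain}
We have $P^{-1}(X)=M^\st$ and $P(M^\st-M^\circ)\subset D_r$.
\end{lemma}
\begin{proof}
Suppose that $F_0\in S$ maps to a point $\G z$ of $X$. Choose a neighborhood $N$ of $z$ in $H_+$ which is invariant under the stabilizer $\G_z$ and disjoint from its translates by $\G-\G_z$. By continuity, each $F\in B^\circ$ has a marking for which $\alpha_F\in N$, and this condition persists under parallel transport in $B^\circ$. So the monodromy over $B^\circ$ fixes $z$. By Lemma \ref{lemma:vanishing}, $z\perp V_p$ for every isolated singular point $p$ of $Y_{F_0}$.

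If $F_0$ is nodal, this says that $P(F_0)\in D_r$. The second assertion follows because nodal cubics are dense in $\Delta$. Since $z^\perp$ is positive definite, Proposition \ref{prop:elliptic} shows that $F_0$ cannot be of elliptic type. The remaining points of $M-M^\st$, namely $0$ and the chordal cubics, are limits of cubics of elliptic type. So they too lie outside the open set $P^{-1}(X)$.
\end{proof}

\begin{lemma}\label{lemma:proper}
The map $P$ is proper over $X-D_v$.
\end{lemma}
\begin{proof}
Let $m_n\in M$ be such that $P(m_n)=\G z_n$, where $z_n\to z\in H_+$ and $\G z\notin D_v$. We must show that $(m_n)$ has a convergent subsequence. By density we may assume that $m_n\in M^\circ$.

Fix an $\SU(5)$-invariant Hermitian norm on $S$. By Kempf-Ness \cite{kn}, an $\SL(U)$-orbit is closed if and only if it has a shortest vector. Write a shortest vector of the orbit $m_n$ as $t_n^3F_n$ with $t_n>0$ and $\|F_n\|=1$. We are done unless $t_n\to\infty$, so suppose that this is the case. After passing to a subsequence, $F_n$ tends to some $F_0\ne0$. The inequalities $\|gF_n\|\ge1$ for $g\in\SL(U)$ pass to the limit, so the orbit of $F_0$ is closed.

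One of Propositions \ref{prop:stable}--\ref{prop:chordal} now provides a cycle $\g$ at $F_0$ with $v_\g\ne0$. By \eqref{eq:scale} we can mark $F_n$ so that $\alpha_{F_n}=t_n^5z_n$. In these markings $v_\g$ gives vectors $v_n$ that lie in one $\G$-orbit. By \eqref{eq:period}, $t_n^5h(z_n,v_n)$ is bounded, and so $h(z_n,v_n)\to0$. By ($*$) we may assume that $v_n$ is constant, and then $z\perp v_n$. This forces $h(v_n,v_n)>0$, so $F_0$ is chordal. But then $v_n\in\G v$ and $\G z\in D_v$, a contradiction.
\end{proof}

\subsection*{Determination of the image}
Let $H_+^\circ$ be the complement in $H_+$ of the union of the members of $\Hcal$.

\begin{theorem}\label{thm:main}
The set $\Hcal$ is a single $\G$-orbit, and so defines an irreducible locally symmetric hypersurface in $\G\bs\PP(H_+)$. The period map induces an isomorphism
\[
\GL(U)\bs S^\st\ \cong\ \G\bs\PP(H_+^\circ)
\]
onto its complement, and an isomorphism of $\CC$-algebras
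\[
\bigoplus_{k\in\ZZ}H^0(\PP(H_+^\circ),\Acal(k))^\G\ \cong\ \CC[\sym^3U^*]^{\SL(U)}
\]
which multiplies degrees by $\frac53$. All sections on the left are meromorphic on $\PP(H_+)$. The summands with $k<0$ vanish, and the $\proj$ of the left hand side is the GIT compactification of $\GL(U)\bs S^\st$.
\end{theorem}
\begin{proof}
The first assertion is in Corollary \ref{cor:orbit}, which also shows that $\G\bs H_+^\circ=X-D_s$.

Since $P$ is injective on $M^\circ$ and $\dim M=\dim X$, it is birational. By Lemma \ref{lemma:proper} its image contains $X-D_v$. So by Lemma \ref{lemma:domain},
\begin{equation}\label{eq:cover}
X=P(M^\circ)\cup P(M^\st-M^\circ)\cup D_v,\qquad P(M^\st-M^\circ)\subset D_r .
\end{equation}
By Lemma \ref{lemma:torelli}(ii), neither $D_r$ nor $D_s$ meets $P(M^\circ)$. Hence $D_s\subset D_r\cup D_v$, which means that $s^\perp$ is a $\G$-translate of $r^\perp$ or of $v^\perp$. Corollary \ref{cor:orbit} excludes the first possibility. Therefore $D_v=D_s$.

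By the same corollary $D_r-D_s$ is nonempty, and by \eqref{eq:cover} it lies in $P(M^\st-M^\circ)$. So the preimage of $D_s$ in $S^\st$ is a proper subset of the irreducible hypersurface $\Delta\cap S^\st$. As it is locally defined in $S^\st$ by one equation, it is empty.

Thus $P:M^\st\to X-D_s$ is proper and surjective. Its fibers are compact subvarieties of the affine variety $M$, hence finite. Since $P$ is birational and $X$ is normal, Zariski's main theorem gives
\[
P:M^\st\ \cong\ \G\bs H_+^\circ .
\]
By \eqref{eq:scale} we may divide by $\CC^\times$, and this yields the first isomorphism of the theorem.

It also follows that $P$ identifies the $\G$-invariant holomorphic functions on $H_+^\circ$ of degree $-k$ with the $\SL(U)$-invariant holomorphic functions $I$ on $S^\st$ that satisfy $I(t^3F)=t^{5k}I(F)$. These extend to $S$, so they are the invariant polynomials of degree $5k/3$. Every homogeneous invariant occurs in this way, because the center of $\SL(U)$ forces its degree to be divisible by $5$. This is the second isomorphism. By birationality, each element of $R$ is a quotient of two elements of $A$, and so is meromorphic on $H_+$. Finally, $R$ has no elements of negative degree, and the GIT compactification is by definition $\proj R$.
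\end{proof}

\section{A period of the chordal cubic}\label{sect:chordal}
It remains to prove Proposition \ref{prop:chordal}. The cubic $-F_{1,-2}$ is the determinant of the Hankel matrix $(x_{j+l})_{0\le j,l\le2}$. Among the symmetric $3\times3$ matrices $x$, the Hankel matrices form the hyperplane $\tr(Jx)=0$, where $J$ is antidiagonal with entries $1,-2,1$. As $J$ is congruent to the identity matrix, we may take for $U$ the space of traceless symmetric matrices and assume that $F_0=4\det$.

\subsection*{Polar coordinates}
For $\theta\in\CC$ and $k\in\SO(3,\RR)$ put
\[
m(\theta)=\diag\bigl(\cos\theta,\ \cos(\theta+\tfrac{2\pi}3),\ \cos(\theta-\tfrac{2\pi}3)\bigr),\qquad \Phi(\theta,k)=k\,m(\theta)\,k^{-1}\in U .
\]
Let $\sigma$ be the contraction of $dx$ with the Euler field of $U$, and write $q=\cos3\theta$. Then
\begin{equation}\label{eq:polar}
\Phi^*F_0=q,\qquad \Phi^*\sigma=\kappa\,dq\wedge dk,
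\end{equation}
where $dk$ is an invariant volume form on $\SO(3,\RR)$ and $\kappa$ is a nonzero constant. The first identity is the triple angle formula. By invariance it suffices to check the second at $k=1$. There we must evaluate $dx$ on $m(\theta)$, $m'(\theta)$ and the commutators of $m(\theta)$ with the three elementary skew matrices. The first two are diagonal and their exterior product is a nonzero constant, since $m''=-m$. The commutators are the three elementary off-diagonal symmetric matrices, multiplied by the differences of the diagonal entries of $m(\theta)$. The product of these differences is a nonzero constant times $\sin3\theta$, as required.

\begin{proof}[Proof of Proposition \ref{prop:chordal}]
Let $\Sigma\subset U$ be the $4$-sphere of real matrices with $\tr x^2=\frac32$. Each of its points is $\Phi(t,k)$ for a unique $t\in[0,\frac\pi3]$. For $0<t<\frac\pi3$ the eigenvalues are distinct, so $k$ is unique up to the four diagonal elements of $\SO(3,\RR)$. The function $F_0$ vanishes on $\Sigma$ only at $t=\frac\pi6$, and we avoid this value by a detour. Let $\theta(t)=t+i\epsilon(t)$, where $\epsilon\ge0$ is smooth, vanishes near $0$ and $\frac\pi3$, and is positive at $\frac\pi6$. Since diagonal matrices commute,
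\[
\psi:\Sigma\to U,\qquad \Phi(t,k)\mapsto\Phi(\theta(t),k),
\]
is a well-defined smooth map. The path $q=\cos3\theta(t)$ runs from $1$ to $-1$ in the closed lower half plane and avoids $0$. We use along it the branch of $q^{1/3}$ that starts at $1$. This gives a cube root of $F_0\circ\psi$, and by \eqref{eq:polar}, for a suitable orientation of $\Sigma$,
\[
\int_\Sigma\psi^*\bigl(F_0^{-5/3}\sigma\bigr)=\frac\kappa4\int dk\int_1^{-1}q^{-5/3}\,dq=\frac{3\kappa}8(1-\zeta)\int dk\neq0 .
\]

Let $\g$ be the $5$-cycle swept out by the points $[x:uF_0(x)^{1/3}]$, where $x=\psi(y)$ with $y\in\Sigma$, and $u$ runs over the circle $|u-1|=1$. On $\g$ we have $F_0-w^3=F_0\cdot(1-u^3)\ne0$. Moreover $\Omega=\sigma\wedge dw-w\,dx$, and every $5$-form on $U$ pulls back to zero on $\Sigma$. Hence
\[
\int_\g\omega_{F_0}=\int_\Sigma\psi^*\bigl(F_0^{-5/3}\sigma\bigr)\cdot\oint_{|u-1|=1}\frac{du}{(1-u^3)^2}.
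\]
The circle encloses only the pole $u=1$, where the residue is $-\frac29$. So both factors are nonzero.
\end{proof}

\end{document}
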